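\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\title{Kolmogorov widths of an intersection of finite-dimensional balls
in $l_q^N$ for large and infinite $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\section{Introduction}

Vasil'eva \cite{vas} found the orders of the Kolmogorov widths of an arbitrary
intersection of finite-dimensional balls in $l_q^N$ for $q<\infty$. For $q>2$
the constants in her estimates depend on $q$, and for $q=\infty$ all the balls
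must have exponents $p_\alpha\ge 2$. Here we obtain estimates with absolute
constants for all $2\le q\le\infty$ and arbitrary exponents. They are new even
for one ball: it turns out that the width of $B_p^N$ in $l_\infty^N$,
$1<p<2$, does contain a logarithmic factor.

For a subset $M$ of a normed space $X$, the Kolmogorov $n$-width is
$$
d_n(M,\,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\ \inf_{y\in L}\|x-y\|,
$$
where $L$ runs over linear subspaces. As usual, $l_p^N$ is $\R^N$ with the norm
$\|\cdot\|_p$, $B_p^N$ is its unit ball, and $1/p+1/p'=1$. The Euclidean norm
is also written as $|\cdot|$. We study the sets
\begin{align}
\label{m_def}
M=\cap_{\alpha\in A}\nu_\alpha B^N_{p_\alpha},\qquad 1\le p_\alpha\le\infty,
\quad \inf_{\alpha\in A}\nu_\alpha>0,
\end{align}
where $A\ne\varnothing$. (If the infimum is zero, then $M=\{0\}$.)

The widths $d_n(B_p^N,\,l_q^N)$ are known exactly for $p\ge q$
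\cite{pietsch, stesin}. Their orders are known for $p<q<\infty$
\cite{gl81, gl83} and for $p\ge2$, $q=\infty$ \cite{kashin77, garn_glus}.
Intersections were considered in \cite{galeev, vas_two, vas}. Later the results
were extended to mixed and anisotropic norms with finite exponents
\cite{vas_mixed, vas_anis}, and, for $q\le2$, to unconditional sets invariant
under cyclic shifts \cite{mr_uncond}.

The case $1\le p<2$, $q=\infty$ is open; see, e.g., \cite{mr_mixed}. Let
$N=n^2$. Kashin \cite{kashin75} showed that $d_n(B_1^N,\,l_\infty^N)$ has order
$n^{-1/2}$, while $d_n(B_2^N,\,l_\infty^N)$ has order $n^{-1/2}\log^{1/2}n$
\cite{garn_glus}. For $1<p<2$, to our knowledge, no lower estimate better than
$cn^{-1/2}$ was known. We prove that
$$
c\,n^{-1/2}\Bigl(\frac{\log n}{\log\log n}\Bigr)^{\frac{1}{2p'}}\le
d_n(B_p^{n^2},\,l_\infty^{n^2})\le C\,n^{-1/2}(\log n)^{\frac1{p'}},
\qquad n\ge3.
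$$
So neither of the two classical orders is the true one for $1<p<2$. The exact
power of the logarithm is not determined here.

The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ hide absolute positive
constants, unless a parameter is written under the sign. Logarithms are
natural. Throughout the paper $2\le q\le\infty$, $2\le n\le N/2$, and
$$
\rho=N^{1/q}n^{-1/2},\quad Q=\min\Bigl\{q,\,\log\frac{eN}{n}\Bigr\},\quad
\lambda=\Bigl(\frac{Q}{\log eQ}\Bigr)^{1/2},\quad t=\frac{\log N}{\log n}.
$$
Notice that $1\le\lambda\le Q$. For real $k\ge1$, $1\le a\le\infty$ and
$b\ge1$ we set
$$
h(k)=\inf_{\alpha\in A}\nu_\alpha k^{-1/p_\alpha},\qquad
\Phi(a,\,b)=\max_{1\le k\le N}h(k)\min\{k^{1/q},\ \rho ak,\ \rho\sqrt{bk}\}.
$$

\begin{Trm}
\label{main}
For every set $M$ of the form (\ref{m_def}),
$$
\Phi(1,\,\lambda)\lesssim d_n(M,\,l_q^N)\lesssim\Phi(t,\,Q).
$$
\end{Trm}

\begin{Trm}
\label{main2}
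Let $\theta(k)=k^{1/q}/(\rho\sqrt{Qk})$, and let the maximum in
$\Phi(\infty,\,Q)$ be attained at $k_*$. Then
$$
\frac{\Phi(\infty,\,Q)}{\log^{1/2}(e+\theta(k_*))}\lesssim
d_n(M,\,l_q^N)\lesssim\Phi(\infty,\,Q).
$$
If $p_\alpha\ge2$ for all $\alpha\in A$, then
$d_n(M,\,l_q^N)\asymp\Phi(\infty,\,Q)$.
\end{Trm}

\begin{Rem}
We have $\Phi(\infty,1)\le\Phi(1,\lambda)\le\Phi(t,Q)\le
Q^{1/2}\Phi(\infty,1)$ and $Q\le q$. Hence for fixed $q<\infty$ Theorem
\ref{main} gives the order of the widths, that is, Theorem 1 of \cite{vas} for
$q\ge2$ in another form. (For $q\le 2$ the constants in \cite{vas} are already
absolute.) For $p_\alpha\ge2$, Theorem \ref{main2} gives the exact dependence
on $q$; at $q=\infty$ it becomes Theorem 2 of \cite{vas} for $n\le N/2$.
\end{Rem}

The main new point is the lower estimate in Theorem \ref{main} (Lemma
\ref{key} below). The upper estimate is derived from known results by
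interpolation.

\section{Proof of the main results}

We need three known upper estimates.

\begin{trma}
\label{gg} {\rm \cite{garn_glus}}
For $1\le m<N$, $d_m(B_2^N,\,l_\infty^N)\lesssim m^{-1/2}\log^{1/2}(eN/m)$.
\end{trma}

\begin{trma}
\label{pt} {\rm \cite{pajor}}
Let $X=(\R^N,\|\cdot\|)$, let $g$ be the standard Gaussian vector in $\R^N$,
and let $m\ge1$. Then $d_m(B_2^N,\,X)\lesssim m^{-1/2}\,\E\|g\|$.
\end{trma}

\begin{trma}
\label{oct} {\rm (see \cite{kashin75, devore})}
For $2\le m\le N$, $d_m(B_1^N,\,l_\infty^N)\lesssim m^{-1/2}\log N/\log m$.
\end{trma}

Theorem \ref{oct} in this form follows from the construction in \cite{devore}.
Let $m\ge16$, take a prime $P\in(\sqrt m/2,\sqrt m]$, and put
$r=\lceil4\log N/\log m\rceil$. If $r\ge P$, the estimate is trivial.
Otherwise take $N$ polynomials of degree at most $r$ over $\mathbb F_P$. The
Gram matrix of the normalized indicators of their graphs has rank at most $m$,
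and its entries differ from those of the identity matrix by at most $r/P$.

Since $\|x\|_q\le N^{1/q}\|x\|_\infty$ and $\E\|g\|_q\lesssim\sqrt qN^{1/q}$
for $q<\infty$, Theorems \ref{gg}--\ref{oct} yield
\begin{align}
\label{two}
d_{\lfloor n/2\rfloor}(B_1^N,\,l_q^N)\lesssim\rho t,\qquad
d_{\lfloor n/2\rfloor}(B_2^N,\,l_q^N)\lesssim\rho\sqrt Q.
\end{align}

\begin{Lem}
\label{pair}
Let $M$, $\tilde M$ be sets of the form (\ref{m_def}), with the corresponding
functions $h$, $\tilde h$. Then
$\langle x,z\rangle\le\max_{1\le k\le N}kh(k)\tilde h(k)$ for all $x\in M$,
$z\in\tilde M$.
\end{Lem}

\begin{proof}
Let $0\ne x\in M$, $1\le p\le\infty$. The function
$\tau\mapsto\log\|x\|_{1/\tau}$ is convex on $[0,1]$, with slopes in
$[0,\log N]$. Its supporting line at $1/p$ gives $k\in[1,N]$ such that
$\nu_\alpha\ge\|x\|_{p_\alpha}\ge\|x\|_pk^{1/p_\alpha-1/p}$ for all $\alpha$.
Hence $\|x\|_p\le\max_{1\le k\le N}h(k)k^{1/p}$. The same holds for $z$ and
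$\tilde h$.

The functions $F(y)=\log h(e^y)$ and $G(y)=y+\log\tilde h(e^y)$ are concave on
$[0,\log N]$, with slopes in $[-1,0]$ and $[0,1]$, respectively. By H\"older's
inequality and the minimax theorem,
\begin{align*}
\log|\langle x,z\rangle|&\le\min_{0\le\tau\le1}\max_{y_1,y_2}
\bigl(F(y_1)+G(y_2)+\tau(y_1-y_2)\bigr)\\
&=\max_{y_1,y_2}\bigl(F(y_1)+G(y_2)+\min\{0,\,y_1-y_2\}\bigr).
\end{align*}
By the bounds on the slopes, the last expression in brackets is at most
$F(y)+G(y)$ with $y=\min\{y_1,y_2\}$.
\end{proof}

For integers $1\le k\le N$ we denote $V_k=B_\infty^N\cap kB_1^N$. The next
lemma is Gluskin's estimate \cite{gl81}. We recall the duality argument, since
we need an absolute constant.

\begin{Lem}
\label{base}
$d_n(V_k,\,l_q^N)\ge\frac14\min\{k^{1/q},\ \rho\sqrt k\}$.
\end{Lem}

\begin{proof}
Let $\dim L=n$, let $P$ be the orthogonal projection onto $L$, let $x$ be a
uniformly distributed vertex of $V_k$, and let $z=x-Px$. Then $z\perp L$,
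$\E\langle x,z\rangle=k(1-n/N)\ge k/2$, and
$$
\E\|z\|_{q'}\le k^{1/q'}+N^{1/q'-1/2}(kn/N)^{1/2}
=k\bigl(k^{-1/q}+(\rho\sqrt k)^{-1}\bigr).
$$
It remains to use $\langle x,z\rangle\le\|z\|_{q'}\inf_{y\in L}\|x-y\|_q$.
\end{proof}

In particular, $d_n(V_k,\,l_q^N)\gtrsim k^{1/q}$ for $k\ge n$. Therefore in
the proofs of the next two lemmas we assume that $k\le n$.

\begin{Lem}
\label{key}
$d_n(V_k,\,l_q^N)\gtrsim\min\{k^{1/q},\ \rho k,\ \rho\sqrt{\lambda k}\}$.
\end{Lem}

The idea is to pick a random coordinate, and then a random point of $V_k$
whose signs are biased so as to increase the error of approximation at this
coordinate. This works if the point says little about the covariance matrix of
the subspace. We achieve this by an extremal choice of the distribution of the
coordinate. The use of a determinant is in the spirit of Lewis's change of
density \cite{lewis}. Comparing the change of a covariance matrix with the
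information revealed is an idea from the theory of measure decompositions; see
\cite{eldan}.

\begin{proof}
Let $\delta>0$ be a small absolute constant; the constants in $O(\cdot)$ and
$\lesssim$ below do not depend on it. We set
$$
D=\delta^4\min\{k,\lambda\},\qquad
\varepsilon=\min\{\delta^2k^{1/q},\ \rho\sqrt{kD}\}.
$$
We may assume that $D\ge1$, since otherwise Lemma \ref{base} suffices. Then
$Q\ge\delta^{-8}$. Suppose that every point of $V_k$ is within $l_q^N$-distance
$\varepsilon$ of an $n$-dimensional subspace $L$. We shall get a contradiction.

We use the parameters
$$
\kappa=\delta k,\quad \sigma=\delta^{-2}\sqrt{\frac D{kn}},\quad
\gamma=\frac{\delta^3}D,\quad R=n\log\Bigl(1+\frac1\gamma\Bigr),\quad
\Delta=\frac{\kappa\sigma^2R}{Q}.
$$
Since $\kappa\sigma^2=\delta^{-3}D/n$ and $1/\gamma\le Q$, we have
\begin{align}
\label{par}
\sigma^2n\le1,\qquad R\ge n,\qquad
\Delta\le D\Delta\le\delta^{-3}D^2\,\frac{\log eQ}{Q}\le\delta^5.
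\end{align}

{\bf Step 1. An extremal measure.} Write
$L=\{(\langle u,a_i\rangle)_{i=1}^N:\ u\in\R^n\}$, where $a_i\in\R^n$ and
$\frac1N\sum_ia_ia_i^T=I$. Let $s=(Q/2)'$; then $0<s-1\le4/Q\le1$. For
$\omega\in\R_+^N$ we set
$$
\Sigma_\omega=\sum_i\omega_ia_ia_i^T,\qquad
W(\omega)=\Bigl(\frac1N\sum_i(N\omega_i)^s\Bigr)^{1/s}.
$$
By H\"older's inequality and the condition $Q\le q$,
\begin{align}
\label{hold}
\sum_i\omega_iy_i^2\le W(\omega)N^{-2/q}\|y\|_q^2\le W(\omega)\frac{kD}n,
\quad\text{if }\|y\|_q\le\varepsilon.
\end{align}
Let $\pi$ minimize
$$
\Psi(\omega)=\log\det(\Sigma_\omega+\gamma I)+RW(\omega)
$$
over all probability vectors $\omega$. Comparison with the uniform vector gives
$n\log\gamma+RW(\pi)\le n\log(1+\gamma)+R$; that is, $W(\pi)\le2$.

We set $H=(\Sigma_\pi+\gamma I)^{-1/2}$, $b_i=Ha_i$, $\Gamma=\gamma H^2$. Then
\begin{align}
\label{iso}
\sum_i\pi_ib_ib_i^T=I-\Gamma,\qquad
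\frac\gamma N\sum_ib_ib_i^T=\Gamma,\qquad \sum_i\pi_i|b_i|^2\le n.
\end{align}
By the Lagrange condition, the partial derivative
$$
\partial_i\Psi(\pi)=|b_i|^2+R(N\pi_i)^{s-1}W(\pi)^{1-s}
$$
is the same for all $i$ with $\pi_i>0$. Averaging it with the weights $\pi_i$,
we see that it is at most $n+2R$. Moreover, on the support of $\pi$ the number
$|b_i|^2$ is a decreasing function of $\pi_i$. This together with Chebyshev's
sum inequality implies
\begin{align}
\label{lev}
|b_i|^2\le3R\quad(\pi_i>0),\qquad \sum_i\pi_i^s|b_i|^2\le n\sum_i\pi_i^s.
\end{align}

Let $J=\{j:\ 0<\pi_j\le\delta/n\}$. At most $n/\delta$ of the numbers $\pi_j$
exceed $\delta/n$, and $n/N\le e^{1-Q}$. By H\"older's inequality,
\begin{align}
\label{light}
\sum_{j\notin J}\pi_j\le W(\pi)\Bigl(\frac n{\delta N}\Bigr)^{2/Q}
\le2e^{-2}(e/\delta)^{2/Q}\le\frac12.
\end{align}
From now on, all sums over $j$ are taken over $J$.

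{\bf Step 2. A random configuration.} Let $\iota$ be a random index with
distribution $\pi$, and let $\tau$ be uniform on $[0,1]$ and independent of
$\iota$. Put $\sigma_{ji}=\sigma\langle b_j,b_i\rangle$. Given $\iota$ and
$\tau$, let $\xi=(\xi_j^+,\xi_j^-)_{j\in J}$ consist of independent Poisson
variables with the means
$$
\kappa\pi_j\bigl(1+|\sigma_{j\iota}|\pm\tau\sigma_{j\iota}\bigr).
$$
Let $\zeta=(\zeta_j^+,\zeta_j^-)_{j\in J}$ consist of independent Poisson
variables with the means $\kappa\pi_j$, and be independent of
$(\iota,\tau,\xi)$. We denote by $\hat\pi$ the conditional distribution of
$\iota$ given $(\tau,\xi)$, and set
$$
Y=\sum_i\hat\pi_ib_ib_i^T+\Gamma=H(\Sigma_{\hat\pi}+\gamma I)H.
$$
Then $\E\hat\pi=\pi$ and $\E Y=I$. We prove that
\begin{align}
\label{info}
\E(W(\hat\pi)\mid\tau)\le4,\qquad
\E\,\tr\bigl((Y-I)^2(Y+I)^{-1}\bigr)\le128\,n\Delta.
\end{align}

Fix $\tau$. Let $Z_i$ be the density of the distribution of $\xi$, given
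$\iota=i$, with respect to the distribution of $\zeta$. For the Poisson laws
with means $m(1+y)$ and $m$, $y\ge0$, the $s$-th moment of the density is
$$
\exp\bigl(m((1+y)^s-1-sy)\bigr)\le\exp\bigl((s-1)my^2\bigr).
$$
By (\ref{iso}), $\sum_j\pi_j\sigma_{ji}^2\le\sigma^2|b_i|^2$. Hence for
$\pi_i>0$
$$
\E Z_i(\zeta)^s\le\exp\bigl(4(s-1)\kappa\sigma^2|b_i|^2\bigr)
\le\exp\bigl(16\Delta|b_i|^2/R\bigr)\le1+32\Delta|b_i|^2/R;
$$
here the exponent is at most $48\Delta\le1$ by (\ref{par}) and (\ref{lev}).
Using Bayes' formula, the homogeneity of $W$ and Jensen's inequality, we get
\begin{align*}
\E(W(\hat\pi)\mid\tau)&=\E\,W\bigl((\pi_iZ_i(\zeta))_{i=1}^N\bigr)
\le\Bigl(\frac1N\sum_i(N\pi_i)^s\,\E Z_i(\zeta)^s\Bigr)^{1/s}\\
&\stackrel{(\ref{lev})}{\le}W(\pi)\Bigl(1+\frac{32n\Delta}R\Bigr)
\le W(\pi)+\frac{64n\Delta}R.
\end{align*}
This gives the first inequality in (\ref{info}). Further,
$\Psi(\hat\pi)\ge\Psi(\pi)$ means that
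$-\log\det Y\le R(W(\hat\pi)-W(\pi))$. Since $\E Y=I$, it follows that
$$
\E\,\tr(Y-I-\log Y)\le64\,n\Delta.
$$
It remains to apply the inequality $y-1-\log y\ge\frac{(y-1)^2}{2(y+1)}$,
$y>0$, to the eigenvalues of $Y$.

{\bf Step 3. Differences of the error.} Let
$\eta=(\eta_j^+,\eta_j^-)_{j\in J}$ be a vector of non-negative integers. We
define $v(\eta)\in V_k$ as follows. If $\|\eta\|_1\le k$, then
$v(\eta)_j=\mathrm{sgn}(\eta_j^+-\eta_j^-)$ for $j\in J$, and the other
coordinates are zero. If $\|\eta\|_1>k$, then $v(\eta)=0$. For each of these
finitely many points we fix a nearest element of $L$. This gives
$u(\eta)\in\R^n$ such that
$$
f(\eta,i)=v(\eta)_i-\langle u(\eta),b_i\rangle,\qquad
\|f(\eta,\cdot)\|_q\le\varepsilon.
$$
Let $e_j^\pm$ be the unit vector corresponding to the coordinate
$\eta_j^\pm$. We set
$$
\bar f(\xi,i)=\E_\zeta f(\xi+\zeta,i),\qquad
g_j(i)=\bar f(\xi+e_j^+,i)-\bar f(\xi+e_j^-,i).
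$$
The vectors $v(\eta+e_j^+)$ and $v(\eta+e_j^-)$ can differ only in the $j$-th
coordinate. The difference lies in $[0,2]$, and it equals $2$ if
$\|\eta\|_1<k$ and $\eta_j^+=\eta_j^-=0$. Therefore,
\begin{align}
\label{g}
g_j(i)=\beta_j\mathbf 1_{\{i=j\}}-\langle u_j,b_i\rangle,
\end{align}
where $\beta_j\in[0,2]$ and $u_j\in\R^n$ depend only on $\xi$.

By (\ref{par}) and (\ref{iso}),
$\sum_j\pi_j\E|\sigma_{j\iota}|\le\sigma\sqrt n\le1$. Hence
$\E\|\xi+\zeta\|_1\le6\delta k$. Since $\kappa\pi_j\le\delta^2$ for $j\in J$,
we also have
$\sum_j\pi_j\E(\xi_j^++\xi_j^-+\zeta_j^++\zeta_j^-)\le6\delta^2$. By Markov's
inequality and (\ref{light}),
\begin{align}
\label{beta}
\sum_j\pi_j\E\beta_j\ge2\Bigl(\frac12-6\delta-6\delta^2\Bigr)=1-O(\delta).
\end{align}

For a Poisson variable $\chi$ with mean $m$ and a bounded function $F$,
\begin{align}
\label{pois}
\E\,\chi F(\chi)=m\,\E F(\chi+1),\qquad
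\frac d{dm}\E F(\chi)=\E\bigl(F(\chi+1)-F(\chi)\bigr).
\end{align}
We derive three estimates from these identities.

(a) Let $\varphi(\tau)=\E(\bar f(\xi,\iota)\mid\tau)$. By (\ref{hold}) with
$\omega=\hat\pi$ and (\ref{info}), $|\varphi(\tau)|\le2\sqrt{kD/n}$. By
(\ref{pois}), $\varphi(1)-\varphi(0)=\kappa\sigma\Theta$, where
$$
\Theta=\sum_j\pi_j\,\E\,\langle b_j,b_\iota\rangle g_j(\iota).
$$
Since $\kappa\sigma=\delta^{-1}\sqrt{kD/n}$, we obtain
\begin{align}
\label{theta}
|\Theta|\le4\delta.
\end{align}

(b) Fix $\xi$. By (\ref{pois}) and H\"older's inequality,
$$
\kappa\sum_j\pi_j|g_j(j)|\le\sum_\pm\E_\zeta\sum_j\zeta_j^\pm|f(\xi+\zeta,j)|
\le\varepsilon\sum_\pm\E\|\zeta^\pm\|_{q'}\le2\varepsilon(2\kappa)^{1/q'}.
$$
Here we used that
$\E(\zeta_j^\pm)^{q'}\le\E(\zeta_j^\pm)^2\le2\kappa\pi_j$. Hence,
\begin{align}
\label{diag}
\sum_j\pi_j|g_j(j)|\le4\varepsilon\kappa^{-1/q}\le4\delta.
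\end{align}

(c) Fix $\xi$ and $i$. The variables $\zeta_j^+-\zeta_j^-$ are orthogonal and
have second moments $2\kappa\pi_j$. By (\ref{pois}),
$\E_\zeta(\zeta_j^+-\zeta_j^-)f(\xi+\zeta,i)=\kappa\pi_jg_j(i)$. Thus Bessel's
inequality gives
$$
\kappa\sum_j\pi_jg_j(i)^2\le2\,\E_\zeta f(\xi+\zeta,i)^2.
$$
This together with (\ref{hold}) and (\ref{g}) yields, for every probability
vector $\omega$ (which may depend on $\tau$ and $\xi$),
$$
\sum_j\pi_j\sum_i\omega_i\langle u_j,b_i\rangle^2
\le\frac{4W(\omega)D}{\delta n}+8\sum_j\pi_j\omega_j
\le\frac{5W(\omega)D}{\delta n}.
$$
We apply this to $\hat\pi$, to $\pi$ and to the uniform vector. Since
$Y+I=(Y-\Gamma)+(I-\Gamma)+2\Gamma$, from (\ref{iso}) and (\ref{info}) we get
\begin{align}
\label{u}
\E\sum_j\pi_j\langle u_j,(Y+I)u_j\rangle\lesssim\frac D{\delta n},\qquad
\E\sum_j\pi_j\langle u_j,\Gamma u_j\rangle\lesssim\frac{\gamma D}{\delta n}.
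\end{align}

{\bf Step 4. The contradiction.} By (\ref{g}),
$$
\E\bigl(\langle b_j,b_\iota\rangle g_j(\iota)\mid\tau,\xi\bigr)
=\beta_j\hat\pi_j|b_j|^2-\langle u_j,(Y-\Gamma)b_j\rangle,\qquad
\langle u_j,b_j\rangle=\beta_j-g_j(j).
$$
Hence,
\begin{align}
\label{ident}
\sum_j\pi_j\E\beta_j=-\Theta+\E\sum_j\pi_j\Bigl(g_j(j)+\beta_j\hat\pi_j|b_j|^2
+\langle u_j,\Gamma b_j\rangle-\langle u_j,(Y-I)b_j\rangle\Bigr).
\end{align}
The first two terms are estimated in (\ref{theta}) and (\ref{diag}). Next,
$$
\E\sum_j\pi_j\beta_j\hat\pi_j|b_j|^2\le2\sum_j\pi_j^2|b_j|^2\le2\delta.
$$
By the Cauchy--Schwarz inequality, (\ref{iso}) and (\ref{u}),
$$
\Bigl|\E\sum_j\pi_j\langle u_j,\Gamma b_j\rangle\Bigr|
\lesssim\Bigl(\frac{\gamma D}{\delta n}\cdot n\Bigr)^{1/2}=\delta.
$$
Similarly, since $\sum_j\pi_jb_jb_j^T\le I$,
\begin{align}
\label{last}
\Bigl|\E\sum_j\pi_j\langle u_j,(Y-I)b_j\rangle\Bigr|
\lesssim\Bigl(\frac D{\delta n}\,
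\E\,\tr\bigl((Y-I)^2(Y+I)^{-1}\bigr)\Bigr)^{1/2}
\stackrel{(\ref{info})}{\lesssim}\Bigl(\frac{D\Delta}\delta\Bigr)^{1/2}
\stackrel{(\ref{par})}{\le}\delta^2.
\end{align}
Thus the right-hand side of (\ref{ident}) is $O(\delta)$. For small $\delta$
this contradicts (\ref{beta}).
\end{proof}

The next lemma adapts Alon's method of entrywise powers \cite{alon} to the sets
$V_k$. For $q=\infty$ it contains Alon's estimate ($k=1$) and, up to a
constant, the estimate of Konyagin, Malykhin and Ryutin \cite{kmr}
($\theta(k)\lesssim1$).

\begin{Lem}
\label{power}
Let $\ell=\log(e+\theta(k))$. Then
$d_n(V_k,\,l_q^N)\gtrsim\min\{k^{1/q},\ \rho\sqrt{Qk/\ell}\}$.
\end{Lem}

\begin{proof}
Let $c\le1/2$ be a small absolute constant, and let
$m=\lfloor cQ/\ell\rfloor$. If $m=0$, we apply Lemma \ref{base}. Let $m\ge1$,
and suppose that an $n$-dimensional subspace $L$ approximates $V_k$ with error
$\varepsilon\le k^{1/q}/4$.

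We split $\{1,\dots,N\}$ into sets $J_1,\dots,J_k$ of size at least $N/2k$. For
$\omega\in\Omega=J_1\times\dots\times J_k$ we take $y_\omega\in L$ within
distance $\varepsilon$ of the indicator of $\{\omega_1,\dots,\omega_k\}$. At
most $k/4$ coordinates of the error exceed $1/2$ in modulus. Hence there is a
set $S(\omega)\subset\{1,\dots,k\}$ of size $r=\lceil k/2\rceil$ such that
$y_\omega(\omega_l)\ge1/2$ for $l\in S(\omega)$. Consider the matrix
$$
G(\omega,\omega')=\prod_{l\in S(\omega)}y_\omega(\omega'_l)^m,\qquad
\omega,\omega'\in\Omega.
$$
Its diagonal entries are at least $2^{-rm}$. For a fixed set $S(\omega)$, the
row is a polynomial of degree $rm$ in $y_\omega\in L$. Therefore,
$$
\mathrm{rank}\,G\le2^k\binom{n+rm}{rm}
\le4^r\Bigl(\frac{e(n+rm)}{rm}\Bigr)^{rm}.
$$
Let $\mu=\max_\omega N^{-1/2m}\|y_\omega\|_{2m}$. By the inequality of
arithmetic and geometric means, the mean square of each row is at most
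$(4\mu^{2m})^r$. Now the inequality
$(\tr G)^2\le\mathrm{rank}\,G\cdot\sum_{\omega,\omega'}G(\omega,\omega')^2$
gives $\mu^2\ge\frac1{64e}\cdot\frac{rm}{n+rm}$. Since $2m\le q$, we have
$\mu\le(k/N)^{1/2m}+N^{-1/q}\varepsilon$. Thus, with an absolute $c_1>0$,
\begin{align}
\label{mom}
N^{-1/q}\varepsilon\ge c_1\min\{1,\ \sqrt{km/n}\}-(k/N)^{1/2m}.
\end{align}

Let $w=Q^{-1}\log(N/k)$. From $k\le n\le N/2$ we get $w\ge2/5$. Also,
$\sqrt{Qk/n}=(k/N)^{1/q}/\theta(k)\ge e^{-w-\ell}$ and
$cQ/2\ell\le m\le cQ/\ell$. Hence,
$$
\min\{1,\ \sqrt{km/n}\}\ge\sqrt{c/2}\;e^{-6w\ell},\qquad
(k/N)^{1/2m}\le e^{-w\ell/2c}.
$$
For small $c$, the second term on the right-hand side of (\ref{mom}) is at most
half of the first one. This implies the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For real $k\in[1,N]$ we have $h(k)V_{\lfloor k\rfloor}\subset M$. So the lower
estimate follows from Lemma \ref{key}.

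Let $L$ be the sum of two subspaces providing the estimates (\ref{two}); then
$\dim L\le n$. For $x\in M$, by duality,
$$
\inf_{y\in L}\|x-y\|_q\lesssim\inf_{x=x^1+x^2+x^3}
\bigl(\rho t\|x^1\|_1+\rho\sqrt Q\|x^2\|_2+\|x^3\|_q\bigr)
=\max_{z\in\tilde M}\langle x,z\rangle,
$$
where $\tilde M=\rho tB_\infty^N\cap\rho\sqrt QB_2^N\cap B_{q'}^N$. For this
set $k\tilde h(k)=\min\{\rho tk,\ \rho\sqrt{Qk},\ k^{1/q}\}$. It remains to
apply Lemma \ref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper estimate holds, since $\Phi(t,Q)\le\Phi(\infty,Q)$. The lower one
follows from Lemma \ref{power} and the inclusion
$h(k_*)V_{\lfloor k_*\rfloor}\subset M$.

If $p_\alpha\ge2$ for all $\alpha$, then $h(k)\sqrt k$ is non-decreasing. The
function $\theta$ is continuous and non-increasing, and $\theta(N)<1$. Hence
$k_*$ can be chosen so that $\theta(k_*)\le1$.
\end{proof}

\section{The case $N\le n^T$}

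Let $T\ge1$ be fixed and let $N\le n^T$. Then $t\le T$, and the two sides in
Theorem \ref{main} differ by a factor of at most
$\max\{T,\ (Q\log eQ)^{1/4}\}$. In the following case they have the same order.

\begin{Cor}
\label{c1}
Let $N\le n^T$, and let the maximum in $\Phi(1,Q)$ be attained at some
$k\le\lambda$. Then $d_n(M,\,l_q^N)\underset{T}{\asymp}\Phi(1,Q)$. In
particular,
$$
d_n(V_k,\,l_q^N)\underset{T}{\asymp}\min\{k^{1/q},\ kN^{1/q}n^{-1/2}\},
\qquad 1\le k\le\lambda.
$$
\end{Cor}

\begin{proof}
We have $\Phi(t,Q)\le T\Phi(1,Q)$. For $k\le\lambda$ the expressions maximized
in $\Phi(1,Q)$ and $\Phi(1,\lambda)$ coincide. For $M=V_k$ we have
$h(x)=\min\{1,k/x\}$, and the maximum is attained at $x=k$.
\end{proof}

Thus for $k\le\lambda$ the width of $V_k$ in $l_\infty^N$ has order
$k/\sqrt n$, and not $\sqrt{k/n}$ as in Lemma \ref{base}.

\begin{Cor}
\label{c2}
Let $N\le n^T$, $1\le p\le2$, $\Lambda=\log(eN/n)$. Then
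$$
n^{-1/2}\Bigl(\frac\Lambda{\log e\Lambda}\Bigr)^{\frac1{2p'}}
\underset{T}{\lesssim}d_n(B_p^N,\,l_\infty^N)
\underset{T}{\lesssim}n^{-1/2}\Lambda^{\frac1{p'}}.
$$
\end{Cor}

\begin{proof}
Here $h(k)=k^{-1/p}$ and $Q=\Lambda$. For the lower estimate we take
$k=\lambda$ in $\Phi(1,\lambda)$ and notice that
$\lambda\underset{T}{\lesssim}\sqrt n$. For the upper estimate we use that
$k^{-1/p}\min\{k,\sqrt{\Lambda k}\}\le\Lambda^{1/p'}$ for all $k\ge1$.
\end{proof}

By duality, the same estimates hold for the Gelfand widths of $B_1^N$ in
$l_{p'}^N$.

\begin{Rem}
We conjecture that $\lambda$ can be replaced by $Q$ in Theorem \ref{main}. For
$N\le n^T$ this would give the order of the widths of all the sets
(\ref{m_def}) uniformly in $q$, and the upper estimate in Corollary \ref{c2}
would be sharp. We have not proved this. The loss occurs in (\ref{last}), which
requires $D^2\log eD$, rather than $D$, to be small compared with $Q$.
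\end{Rem}

\end{document}
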